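\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs}
\usepackage[round]{natbib}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}
\theoremstyle{definition}
\newtheorem{defn}{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\LP}{\mathrm{LP}}
\newcommand{\rk}{\operatorname{rk}}

\begin{document}

\title{Rounding with a Fallback Bundle: The Integrality Gap of Two-Bidder Submodular Auctions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A standard way to allocate items in a combinatorial auction is to solve the configuration linear program and round its solution. How much welfare must be lost in this step is unknown even for two bidders with submodular valuations. Feige and Vondr\'ak showed in 2006 that a fraction $13/17\approx0.765$ of the value of the program can always be retained, and that more than $5/6\approx0.833$ cannot. We improve both bounds. We propose a rounding scheme in which each bidder draws a main bundle and a \emph{fallback bundle}, and show that it gives each bidder at least $19/24\approx0.792$ of its fractional value. This yields a deterministic $19/24$-approximation with polynomially many demand and value queries. We then construct an auction with $36$ items in which the best allocation achieves only $63/76\approx0.829$ of the fractional value. Hence $5/6$, which is the right constant for half-integral solutions, is not the integrality gap for two bidders. The exact gap remains undetermined.
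\end{abstract}

\section{Introduction}

An auctioneer who sells many items at once cannot ask bidders to report a value for every bundle. It can, however, quote prices and ask which bundle each bidder demands. Polynomially many such questions suffice to solve the \emph{configuration linear program}, a relaxation in which bidders receive lotteries over bundles and supply constraints hold only on average. The auctioneer must then turn these lotteries into an allocation. The \emph{integrality gap} is the worst-case ratio between the welfare of the best allocation and the value of the program.

With two bidders, the gap is known for most of the standard classes of valuations. It equals $1$ for gross substitutes, $3/4$ for fractionally subadditive valuations, and $1/2$ for subadditive valuations. The exception is the class of submodular valuations, those with decreasing marginal values. For this class, \citet{FV06,FV10} placed the gap between $13/17$ and $5/6$. To our knowledge, neither bound has been improved since, and $13/17$ is also the best known approximation ratio for two submodular bidders with demand queries.

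A small example, due to the same authors, shows where the loss comes from. Four items form a $2\times2$ array. The first bidder values a single item at $3$, a column at $4$, a diagonal at $5$, and any set containing a row at $6$. The second bidder has the same values with rows and columns interchanged. The relaxation gives a random row to the first bidder and a random column to the second, for a total of $12$. But every row meets every column, and no allocation is worth more than $10$. The ratio $5/6$ is the worst possible whenever each lottery is a fair coin between a bundle and its complement. It is therefore the natural candidate for the true gap.

This paper rules out that candidate and raises the lower bound. We obtain three results.
\begin{itemize}
\item \textbf{General solutions.} Every fractional solution can be rounded so that each bidder keeps at least $19/24$ of its own fractional value (Proposition~\ref{prop:lower}). The scheme does not look at the valuations. Trying all of its outcomes gives a deterministic polynomial-time approximation algorithm (Proposition~\ref{prop:algorithm}).
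\item \textbf{Balanced solutions.} If each bidder requests each item with probability $1/2$, the guarantee rises to $4/5$ (Proposition~\ref{prop:balanced}).
\item \textbf{A harder auction.} There is an auction with a balanced solution in which the best allocation achieves exactly $63/76<5/6$ of the fractional value (Proposition~\ref{prop:upper}).
\end{itemize}
We do not determine the gap exactly. The interval known to contain it shrinks from $[13/17,\,5/6]$ to $[19/24,\,63/76]$, that is, by more than two fifths.

The rounding scheme works as follows. Each bidder draws two bundles from its lottery, and treats the items in one of the opponent's bundles as contested. It claims its main bundle outside the contested items, and its fallback bundle everywhere. A suitable choice of the contested items makes the two bidders' claims collide less often than independent claims would. The difficulty is that pieces of two different bundles may be substitutes, so their values cannot be added. We address it by treating the fallback bundle as a benchmark that must be met item by item. If every item of the fallback bundle is delivered with probability at least $\mu$, the bidder is sure of a fraction $\mu$ of its value, and any probability above $\mu$ on the main bundle counts in full. The analysis then reduces to one inequality about a single item.

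The harder auction exploits a weakness of the allocations that attain $5/6$. They rely on the complement of a valuable bundle being valuable too. We replace the two rows of the example by the four stars of the complete graph on four vertices. The complement of a star is a triangle, and a submodular valuation can rank triangles below stars.

After reviewing related work, we set up the problem in Section~\ref{sec:model} and recall two benchmarks in Section~\ref{sec:examples}. Section~\ref{sec:scheme} describes the rounding scheme, and Section~\ref{sec:bounds} establishes the two bounds. Section~\ref{sec:discussion} treats balanced solutions and computation, and Section~\ref{sec:conclusion} sums up. The longer proofs are collected in the Appendix.

\subsection{Relevant literature}

Combinatorial auctions with submodular bidders were introduced by \citet{LLN06}. The configuration program has an integral optimum exactly when Walrasian prices exist \citep{BM97}, as is the case under gross substitutes \citep{KC82}. It can be solved in polynomial time with demand queries \citep{BN09}. For two bidders, \citet{Feige09} rounds it with guarantee $3/4$ when valuations are fractionally subadditive and $1/2$ when they are subadditive; see also \citet{DS06}. The first of these classes contains all submodular valuations. \citet{EFNTW19} settle the communication complexity of the second.

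The closest work is that of \citet{FV06,FV10}, who first showed that submodularity allows one to do better than $3/4$. Besides the bounds $13/17$ and $5/6$, they prove that $5/6$ is the right constant for half-integral solutions. We take two ideas from them. The first is to draw two bundles per bidder and combine them crosswise, along a bundle of the opponent. The second is to mix this with allocations that give one bidder priority. Our additions are the item-by-item benchmark of Lemma~\ref{lem:fallback} and an allocation rule designed around it, which works for all request probabilities.

With an unrestricted number of bidders, \citet{FV10} improve slightly on the ratio $1-1/e$, and \citet{WL26} have recently reached $0.644$. The latter also use marginal values along a second draw to offset the loss from counting substitutes twice, and our Lemma~\ref{lem:fallback} is related to that step. Their algorithm consults the valuations while rounding, and its guarantee is below the known two-bidder bounds.

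A separate line of work studies limits on information. With value queries alone, the best ratio is $1-1/e$ for many bidders \citep{Vondrak08,MSV08}, and no ratio above $3/4$ is possible for two \citep{MSV08}. With unrestricted queries, \citet{DV13} show that a ratio above $17/18$ for two submodular bidders requires exponential communication.

Finally, our harder auction is built from two matroids on the edges of $K_4$: the graphic matroid, and the partition matroid of the three perfect matchings. They are the classical example of two matroids that each split into two bases but have no two disjoint common bases; see \citet{BCKS26} for a recent account.

\section{The model}\label{sec:model}

There are two bidders, $i\in\{1,2\}$, and a set of items $M=\{1,\dots,m\}$. We write $-i$ for the opponent of $i$.

\paragraph{Valuations.}
Bidder $i$ has a valuation $v_i:2^M\to\mathbb{R}_+$ with $v_i(\emptyset)=0$. It is monotone, and it is submodular: the marginal value $v_i(j\mid S)\equiv v_i(S\cup\{j\})-v_i(S)$ does not increase as $S$ grows. The optimal welfare is
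\[
\OPT=\max_{X\subseteq M}\ \{v_1(X)+v_2(M\setminus X)\}.
\]

\paragraph{Fractional solutions.}
A fractional solution is a pair of distributions $D_1,D_2$ over bundles whose \emph{request probabilities} $p_{ij}=\Pr_{S\sim D_i}\{j\in S\}$ satisfy $p_{1j}+p_{2j}\le1$ for each item $j$. The fractional value of bidder $i$ is $L_i=\E_{S\sim D_i}[v_i(S)]$. The configuration program maximizes $L_1+L_2$, and we call its value $\LP$.

\begin{defn}[Integrality gap]
The two-bidder integrality gap $\gamma$ is the infimum of $\OPT/\LP$ over all numbers of items and all pairs of valuations with $\LP>0$.
\end{defn}

When rounding, we may assume that $p_{1j}+p_{2j}=1$ for all $j$. If not, draw one uniform number $U\in[0,1)$ and add to bidder 2's bundle every item with $(1-p_{2j})U<1-p_{1j}-p_{2j}$. This makes all constraints tight and does not lower $L_2$.

\paragraph{Item weights.}
For a valuation $v$ and a bundle $S$, let
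\[
w_j(S)=v\bigl(j\mid S\cap\{1,\dots,j-1\}\bigr)\ \text{ if } j\in S,\qquad w_j(S)=0\ \text{ otherwise.}
\]
These numbers are nonnegative and sum to $v(S)$. By submodularity and monotonicity,
\begin{equation}\label{eq:support}
v(A)\ \ge\ \sum_{j\in A}w_j(S)\qquad\text{for every }A\subseteq M.
\end{equation}
The same holds when the items of $S$ are listed in any other order. We write $w_{ij}$ for the expectation of $w_j(S)$ when $v=v_i$ and $S\sim D_i$. Thus $L_i=\sum_j w_{ij}$.

\paragraph{Information.}
A value query returns $v_i(S)$ for a given $S$. A demand query returns a bundle that maximizes value minus price at given item prices. As usual, values are rational numbers of polynomially bounded length. Queries matter only for Proposition~\ref{prop:algorithm}.

\section{Examples: One draw per bidder and half-integral solutions}\label{sec:examples}

Two known results show what the problem looks like at its two ends. We include their short proofs because each isolates an effect that we use later.

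\subsection{One draw per bidder}

Let each bidder draw one bundle. An item drawn by one bidder goes to that bidder, and an item $j$ drawn by both goes to bidder $i$ with probability $p_{-i,j}$.

\begin{lemma}[\citealp{Feige09}]\label{lem:one}
Under this rule, bidder $i$ has expected value at least $\sum_j w_{ij}(1-p_{1j}p_{2j})\ge\frac34L_i$.
\end{lemma}

Indeed, given its bundle, bidder $i$ keeps each item $j$ in it with probability $p_{ij}+p_{-i,j}^2=1-p_{1j}p_{2j}$, and \eqref{eq:support} applies. The loss on an item equals the probability that the two claims collide. To do better, the claims must be negatively correlated.

\subsection{Half-integral solutions}

\begin{lemma}[\citealp{FV06,FV10}]\label{lem:half}
If $D_1$ is uniform on $\{S,M\setminus S\}$ and $D_2$ is uniform on $\{T,M\setminus T\}$, then $\OPT\ge\frac56(L_1+L_2)$.
\end{lemma}

\begin{proof}
Let $Z=S\,\triangle\,T$. Give bidder 1 one of $S,T,Z$ or their complements, uniformly at random, and give bidder 2 the rest. For $S'\in\{S,M\setminus S\}$ and $T'\in\{T,M\setminus T\}$, submodularity and monotonicity yield
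\[
v_1(S'\,\triangle\,T')+v_1(T')\ge v_1(S')+v_1(T'\setminus S').
\]
Sum over the four choices. The four sets $T'\setminus S'$ split $S$ and $M\setminus S$ into two parts each, so their values total at least $2L_1$. Hence $T$, $Z$ and their complements are worth at least $3L_1$ together, and all six bundles at least $5L_1$. The argument for bidder 2 is symmetric.
\end{proof}

The bundle $Z$ follows one of bidder 1's bundles inside $T$ and the other outside $T$. It is worth little only if items on the two sides of $T$ substitute for each other. In that case each side alone is worth a lot, and bidder 1 does well even when bidder 2 has priority. The next section turns this trade-off into a rule for arbitrary solutions.

\section{Rounding with a fallback bundle}\label{sec:scheme}

Consider one bidder with a \emph{main bundle} $F$, a \emph{fallback bundle} $G$, and a \emph{contested set} $K$.

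\begin{defn}[Claims]
The bidder's claim on item $j$ is \emph{primary} if $j\in F\setminus K$, \emph{spare} if $j\in G\setminus(F\cup K)$, and \emph{contested} if $j\in G\cap K$. It has no claim on the other items.
\end{defn}

The following lemma is the only property of the valuations that we need beyond \eqref{eq:support}.

\begin{lemma}\label{lem:fallback}
Let $F\sim D_i$, $G\sim D_i$ and $K$ be independent random sets, and let $\kappa_j=\Pr\{j\in K\}$. Fix $\mu\ge0$ and, for each item, numbers $c_j\ge\mu$ and $k_j(0),k_j(1)\le\mu$. Suppose that a random set $A$ satisfies
\[
\Pr\{j\in A\mid F,G,K\}\ \ge\
\begin{cases}
c_j&\text{if the claim on $j$ is primary,}\\
\mu&\text{if it is spare,}\\
k_j(\mathbf 1\{j\in F\})&\text{if it is contested.}
\end{cases}
\]
Then, with $\bar k_j=p_{ij}k_j(1)+(1-p_{ij})k_j(0)$,
\[
\E[v_i(A)]\ \ge\ \sum_j w_{ij}\bigl[(1-\kappa_j)c_j+\kappa_j\bar k_j\bigr].
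\]
\end{lemma}

\begin{proof}
Fix $F,G,K$ and let $C=F\setminus K$. List the items of $C$ in increasing order, followed by the items of $G\setminus C$ in increasing order. Let $z_j\ge0$ be the marginal value of $j$ given its predecessors in this list. Then $\sum_jz_j=v_i(C\cup G)\ge v_i(G)$.

The predecessors of an item $j\in C$ all lie in $F\cap\{1,\dots,j-1\}$, so $z_j\ge w_j(F)$. The predecessors of an item $j\in G\cap K$ include all of $G\cap\{1,\dots,j-1\}$, so $z_j\le w_j(G)$. Write $k_j$ for $k_j(\mathbf 1\{j\in F\})$. Applying \eqref{eq:support} to the list, we get
\begin{align*}
\E[v_i(A)\mid F,G,K]
&\ge\mu\sum_{j\in C\cup G}z_j+\sum_{j\in C}(c_j-\mu)z_j-\sum_{j\in G\cap K}(\mu-k_j)z_j\\
&\ge\mu\,v_i(G)+\sum_{j\notin K}(c_j-\mu)\,w_j(F)-\sum_{j\in K}(\mu-k_j)\,w_j(G).
\end{align*}
By independence, the last line has expectation
\[
\sum_jw_{ij}\bigl[\mu+(1-\kappa_j)(c_j-\mu)-\kappa_j(\mu-\bar k_j)\bigr],
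\]
which is the stated bound.
\end{proof}

The bound is what one would obtain if primary and contested claims came from a single bundle. Spare claims do not appear in it. Honoring them with probability $\mu$ is the cost of using two bundles. The benefit is that the contested set can be chosen so as to avoid collisions.

We now describe the scheme. Throughout, $\mu=10/21$.

\paragraph{Draws.}
Draw $F_1,G_1\sim D_1$, $F_2,G_2\sim D_2$, and $U_0,U_1,U_2$ uniform on $[0,1)$, all independently.

\paragraph{Regimes.}
Independently of the draws, choose one of four regimes. The regime assigns to each bidder $i$ one of the opponent's two bundles, denoted $H_i$.
\begin{itemize}
\item \textbf{Bidder $i$ has priority} (probability $1/6$ for each $i$): $H_1=F_2$ and $H_2=F_1$.
\item \textbf{Bidder $i$ leads} (probability $1/3$ for each $i$): $H_i=G_{-i}$ and $H_{-i}=F_i$.
\end{itemize}
The contested set of bidder $i$ is
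\[
K_i=\{j\in H_i:\ p_{-i,j}\,U_i<7/12\}.
\]
So $K_i$ is $H_i$, thinned until no item belongs to it with probability above $7/12$. The claims of bidder $i$ are those defined by $(F_i,G_i,K_i)$.

\paragraph{Parameters of an item.}
Fix an item $j$. The bidder with the smaller request probability is \emph{light} for this item, and the other is \emph{heavy}. In case of a tie, bidder 1 is light. Let $p\le1/2$ and $q=1-p$ be their request probabilities, and define
\begin{align*}
\kappa&=\min\{q,\tfrac7{12}\},&\theta&=\frac{\kappa}{q},&k&=\frac56-\frac5{24\kappa},\\
t&=\frac{6k-1-3p}{1+q},&\lambda&=\frac{1+t}{2},&\xi&=\frac{\max\{0,\frac{13}{14}-2p\}}{q}.
\end{align*}
Since $1/2\le\kappa\le7/12$, we have $5/12\le k\le\mu$. It follows that $0\le 6k-1-3p\le 2-3p\le1+q$. Hence $t$ and $\lambda$ lie in $[0,1]$, and so do $\theta$ and $\xi$.

\paragraph{Allocation.}
Let $f,g\in\{0,1\}$ indicate whether $j$ is in the light bidder's main and fallback bundles. Let $f',g'$ indicate the same for the heavy bidder.

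If the light bidder has priority, it receives $j$ exactly when $f=1$. In the other three regimes, it receives $j$ exactly when it has a claim on $j$ and $U_0$ is below the corresponding entry of Table~\ref{tab:rule}. In all remaining cases, $j$ goes to the heavy bidder.

\begin{table}[ht]
\centering
\begin{tabular}{lccc}
\toprule
Regime&Primary&Spare&Contested\\
\midrule
Heavy has priority&$1$&$1$&$t$\\
Light leads&$1$&$1-f'$&$1-f'$ if $f=0$;\quad $p$ if $f=1$\\
Heavy leads&$1$&$1-g'(1-\xi)$&$1-g'(1-\lambda)$\\
\bottomrule
\end{tabular}
\caption{Probability that the light bidder receives the item, by regime and by type of the light bidder's claim.}
\label{tab:rule}
\end{table}

The regime is the same for all items, while the labels light and heavy vary from item to item. Each item goes to exactly one bidder.

\section{Bounds on the integrality gap}\label{sec:bounds}

\subsection{The guarantee of the scheme}\label{sec:lower}

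Call $I_i=(F_i,G_i,H_i,U_i)$ the \emph{view} of bidder $i$. In every regime its four components are independent and $H_i\sim D_{-i}$. The view is therefore independent of the regime, and $F_i,G_i,K_i$ are independent of each other.

Let $A_i^+$ be the bundle that bidder $i$ receives if it has priority, and the empty set otherwise. Let $A_i^-$ be the bundle it receives if it does not have priority, and the empty set otherwise. Its expected value is $\E[v_i(A_i^+)]+\E[v_i(A_i^-)]$. We bound the first term with \eqref{eq:support} and the second with Lemma~\ref{lem:fallback}. The next lemma supplies the required probabilities.

\begin{lemma}\label{lem:retention}
Fix an item $j$ and a bidder $i$, and condition on $I_i$. If $j\in F_i$, then $j\in A_i^+$ with probability $x/6$. Moreover, $j\in A_i^-$ with probability $c$ if the claim on $j$ is primary, $e$ if it is spare, and $k(\mathbf 1\{j\in F_i\})$ if it is contested. These numbers, and the unconditional probability that $j\in K_i$, are as follows:
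\[
\renewcommand{\arraystretch}{1.35}
\begin{array}{c|c|c}
&i\text{ is light}&i\text{ is heavy}\\ \hline
\Pr\{j\in K_i\}&\kappa&p\\
x&1&1-(1-\theta)(1-q^2)-\theta pt\\
c&\frac56&\frac56-\frac13p(1-\theta)\\
e&\max\{\mu,\frac16+\frac23p\}&\frac16+\frac23q\\
k(y)&k&\frac13\bigl[\kappa(1+p)+(1-\theta y)q(1-\xi)+\theta y(1-\lambda)\bigr]
\end{array}
\]
In both columns, $c\ge\mu$, $e\ge\mu$, and $k(0),k(1)\le\mu$.
\end{lemma}

Lemma~\ref{lem:fallback} thus applies to $A_i^-$. Together with \eqref{eq:support}, applied to $S=F_i$ and $A=A_i^+$, it shows that the expected value of bidder $i$ is at least
\begin{equation}\label{eq:share}
\sum_jw_{ij}V_{ij},\qquad\text{where}\quad V_{ij}=\frac x6+\Pr\{j\notin K_i\}\,c+\Pr\{j\in K_i\}\,\bar k
\end{equation}
and $\bar k=p_{ij}k(1)+(1-p_{ij})k(0)$. For the light bidder, the definition of $k$ gives
\[
V_{\mathrm{light}}=\frac16+\frac56(1-\kappa)+\kappa k=\frac{19}{24}.
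\]
It remains to see what is left for the heavy bidder.

\begin{lemma}\label{lem:accounting}
For every item,
\begin{equation}\label{eq:accounting}
pV_{\mathrm{light}}+qV_{\mathrm{heavy}}=1-pq\Bigl[1-\frac56p+(1-\kappa)\max\Bigl\{\mu,\frac16+\frac23p\Bigr\}\Bigr]\ \ge\ \frac{19}{24}.
\end{equation}
\end{lemma}

Under the rule of Lemma~\ref{lem:one}, the left side would be $1-pq$. The term in square brackets measures how the second draw changes that loss, after paying for the spare claims. It equals $5/6$ at $p=1/2$. It exceeds $1$ for small $p$, where collisions are rare in the first place.

\begin{proposition}\label{prop:lower}
For every fractional solution and all monotone submodular valuations, the scheme gives each bidder $i$ an expected value of at least $\frac{19}{24}L_i$. In particular, $\gamma\ge19/24$.
\end{proposition}

\begin{proof}
Since $V_{\mathrm{light}}=19/24$, $p+q=1$ and $q>0$, Lemma~\ref{lem:accounting} gives $V_{\mathrm{heavy}}\ge19/24$. The claim follows from \eqref{eq:share} and $\sum_jw_{ij}=L_i$.
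\end{proof}

\subsection{An auction with gap below $5/6$}\label{sec:upper}

Let $\Omega$ be the set of six edges of the complete graph $K_4$. Each edge $a$ is disjoint from exactly one edge $\bar a$, and we call $\{a,\bar a\}$ a \emph{matching}. There are three matchings. Eight subsets of $\Omega$ contain exactly one edge of each matching: the four \emph{stars} and their complements, the four \emph{triangles}. Any two stars have an edge in common.

For $Y\subseteq\Omega$, let $\pi(Y)$ be the number of matchings that $Y$ meets, and let $\rk(Y)$ be the size of a largest forest in $Y$. Both are matroid rank functions.

\paragraph{Items and valuations.}
The items are the cells of the $6\times6$ array $\Omega\times\Omega$. For a bundle $X$, let $X^b=\{a:(a,b)\in X\}$ be its part in column $b$. Let
\[
\varphi(X)=\Pr\{(a,b)\in X\ \text{ or }\ (\bar a,b')\in X\},
\]
where $a,b,b'$ are independent and uniform on $\Omega$. Define
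\[
v_1(X)=12\,\varphi(X)+\frac1{18}\sum_{b\in\Omega}\bigl[4\,\pi(X^b)+3\,\rk(X^b)\bigr],\qquad v_2(X)=v_1\bigl(\{(b,a):(a,b)\in X\}\bigr).
\]
Each valuation is a nonnegative combination of a coverage function and matroid rank functions. It is therefore monotone and submodular, and it never exceeds $12+7=19$.

\paragraph{Fractional solution.}
Give bidder 1 the bundle $Y\times\Omega$ for a uniformly random star $Y$, and give bidder 2 the bundle $\Omega\times Y$ for a uniformly random star $Y$. Each edge lies in two of the four stars, so all request probabilities equal $1/2$. A star meets every matching and is a spanning tree, so each of these bundles is worth $19$ to its bidder. Hence $\LP=38$.

\paragraph{Allocations.}
Suppose that bidder 1 receives $X$ and bidder 2 receives the rest. We describe the allocation by twelve subsets of $\Omega$, called \emph{lines}. \emph{Column} $b$ is $\{a:(a,b)\in X\}$, the part of that column held by bidder~1. \emph{Row} $a$ is $\{b:(a,b)\notin X\}$, the part of that row held by bidder~2.

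The \emph{imbalance} of a line $Y$ is the vector $d(Y)\in\{-1,0,1\}^3$ whose entry at a matching $N$ is $|Y\cap N|-1$. Let $n(Y)$ be the number of its nonzero entries, and let $\sigma(Y)=|Y|-3$ be their sum. Let $\psi(Y)=\rk(Y)-\pi(Y)$. This is $1$ if $d(Y)$ has entries of both signs, $-1$ if $Y$ is a triangle, and $0$ otherwise. The \emph{cost} of the line is
\[
\operatorname{cost}(Y)=7\,n(Y)-2\,\sigma(Y)^2-6\,\psi(Y).
\]
Table~\ref{tab:cost} lists its values. We call the lines $\emptyset$ and $\Omega$ \emph{constant}.

\begin{table}[ht]
\centering
\begin{tabular}{lccccccc}
\toprule
Line&star&constant&$(1,0,0)$&triangle&$(1,1,0)$&$(1,-1,0)$&$(1,1,-1)$\\
\midrule
Cost&$0$&$3$&$5$&$6$&$6$&$8$&$13$\\
\bottomrule
\end{tabular}
\caption{Cost of a line. Imbalance vectors are shown up to order and overall sign.}
\label{tab:cost}
\end{table}

\begin{lemma}\label{lem:cost}
The welfare of an allocation is at most $32-\frac1{36}\sum_Y\operatorname{cost}(Y)$, where the sum runs over its twelve lines.
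\end{lemma}

Only stars are free of cost. But stars in the rows force imbalance in the columns, because two stars always overlap. The next lemma quantifies this.

\begin{lemma}\label{lem:eighteen}
In every allocation, the twelve lines have total cost at least $18$.
\end{lemma}

\begin{proposition}\label{prop:upper}
In this auction, $\OPT=63/2$ and $\LP=38$. In particular, $\gamma\le63/76<5/6$.
\end{proposition}

\begin{proof}
The two lemmas give $\OPT\le32-18/36=63/2$. Conversely, give bidder 1 the bundle $Y\times\Omega$ for a star $Y$. Bidder 1 obtains $19$. Bidder 2 holds three full rows and obtains $12\cdot\frac34+\frac{3\cdot21}{18}=\frac{25}2$. The total is $63/2$.
\end{proof}

\section{Discussion and extensions}\label{sec:discussion}

\subsection{Balanced solutions}

Call a fractional solution \emph{balanced} if every request probability is $1/2$. Half-integral solutions, as in Lemma~\ref{lem:half}, are balanced. So is the solution of Section~\ref{sec:upper}. The drop below $5/6$ thus comes from the shape of the lotteries and not from the request probabilities.

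The regime probabilities in Section~\ref{sec:scheme} had to accommodate all items at once. For balanced solutions we can give the priority regimes less weight.

\begin{proposition}\label{prop:balanced}
Every balanced solution can be rounded so that each bidder $i$ has expected value at least $\frac45L_i$.
\end{proposition}

\begin{proof}
Run the scheme with probability $1/10$ on each priority regime and $2/5$ on each leading regime. For every item, $\kappa=\lambda=1/2$, $\theta=1$ and $t=\xi=0$. The proof of Lemma~\ref{lem:retention} gives the following conditional probabilities, for either bidder.

With priority, the bidder keeps its whole main bundle. In the other regimes, primary claims always succeed. Spare claims succeed with probability $1$ when the opponent has priority, and $1/2$ in each leading regime. Contested claims succeed with probability $0$ when the opponent has priority, $1/2$ when the bidder leads, and $3/4$ when the opponent leads.

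Hence $c=9/10$ and $e=k(0)=k(1)=1/2$. Lemma~\ref{lem:fallback} with $\mu=1/2$, together with \eqref{eq:support}, gives the bidder the fraction $\frac1{10}+\frac12\cdot\frac9{10}+\frac12\cdot\frac12=\frac45$ of $L_i$.
\end{proof}

For balanced solutions, the worst-case ratio therefore lies between $4/5$ and $63/76$.

\subsection{A deterministic algorithm}

Our analysis never uses independence across items. This is why three uniform numbers suffice for the whole scheme, and it makes the scheme easy to derandomize.

\begin{proposition}\label{prop:algorithm}
For two bidders with monotone submodular valuations, a deterministic polynomial-time algorithm with demand and value queries finds an allocation of welfare at least $\frac{19}{24}\LP\ge\frac{19}{24}\OPT$.
\end{proposition}

\begin{proof}
With demand and value queries, an optimal solution of the configuration program with polynomial support can be computed in polynomial time \citep{BN09}. Making the constraints tight, as in Section~\ref{sec:model}, multiplies the support of $D_2$ by at most $m+1$. The outcome of the scheme depends on the regime, the four bundles, and the position of each of $U_0,U_1,U_2$ among $O(m)$ rational thresholds. So there are polynomially many outcomes. Evaluate all of them with value queries and return the best. Its welfare is at least the expected welfare of the scheme, and Proposition~\ref{prop:lower} applies.
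\end{proof}

\section{Conclusion}\label{sec:conclusion}

We have studied how much of the value of the configuration program can be realized when two bidders have submodular valuations. The answer lies between $19/24$ and $63/76$. The lower bound comes from a rounding scheme in which a second bundle sets an item-by-item benchmark, so that pieces of two bundles can be valued as if they came from one. The upper bound comes from lotteries whose bundles have less valuable complements, and it shows that half-integral solutions are not the worst case.

The exact gap is still open, even for balanced solutions. We have no reason to think that either of our constants is tight. The scheme uses only two draws per bidder, and the harder auction uses only four bundles per bidder.

\appendix

\section*{Mathematical Appendix}

\begin{proof}[Proof of Lemma~\ref{lem:retention}]
Since $p<7/12$, item $j$ is in the heavy bidder's contested set exactly when it is in that bidder's set $H$. This has probability $p$. It is in the light bidder's contested set exactly when it is in that bidder's set $H$ and that bidder's uniform number is below $\theta$. This has probability $q\theta=\kappa$.

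Given the regime and the view $I_i$, the remaining randomness consists of $U_0$, $U_{-i}$, and the opponent's bundle other than $H_i$. These are independent and keep their original distributions. Each of $f,g$ equals $1$ with probability $p$, and each of $f',g'$ with probability $q$.

\medskip\noindent\emph{The light bidder.}
With priority, it receives $j$ whenever $f=1$, so $x=1$. In the other regimes we average the entries of Table~\ref{tab:rule}. When it leads, the bundle outside its view is the heavy bidder's main bundle, and we average over $f'$. When the heavy bidder leads, we average over $g'$. The conditional probabilities of receiving $j$ are
\[
\begin{array}{l|ccc}
&\text{primary}&\text{spare}&\text{contested}\\ \hline
\text{heavy has priority}&1&1&t\\
\text{light leads}&1&p&p\\
\text{heavy leads}&1&p+q\xi&p+q\lambda
\end{array}
\]
The rows have weights $\frac16,\frac13,\frac13$. So $c=5/6$ and $e=\frac16+\frac13(2p+q\xi)=\max\{\frac{10}{21},\frac16+\frac23p\}$. For contested claims we get
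\begin{equation}\label{eq:k}
\frac t6+\frac{2p+q\lambda}3=\frac{1+3p+t(1+q)}6=k.
\end{equation}

\medskip\noindent\emph{The heavy bidder.}
Suppose that it has priority and $f'=1$. With probability $1-\theta$, the item is outside the light bidder's contested set, and the light bidder takes it if $f=1$ or $g=1$. With probability $\theta$ it is inside, and the light bidder takes it with probability $pt$. This gives the stated value of $x$.

Suppose that the light bidder has priority. The item is in the heavy bidder's contested set exactly when $f=1$, which is exactly when the light bidder takes it. So primary and spare claims succeed, and contested claims fail.

Suppose that the light bidder leads. The heavy bidder's view fixes $f,f',g'$, and we average over $g$ and the uniform numbers.
\begin{itemize}
\item A primary claim means $f=0$ and $f'=1$. The light bidder then never receives $j$.
\item A spare claim means $f=0$, $f'=0$ and $g'=1$. The light bidder receives $j$ exactly when $g=1$. The claim succeeds with probability $q$.
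\item A contested claim means $f=1$ and $g'=1$. With probability $1-\theta$, the light bidder has a primary claim and takes $j$. Otherwise it has a contested claim with probability $p$, which succeeds with probability $p$. The heavy bidder's claim succeeds with probability $\theta(1-p^2)=\kappa(1+p)$.
\end{itemize}

Suppose that the heavy bidder leads. Its view fixes $g,f',g'$, and we average over $f$ and the uniform numbers. The item is in the light bidder's contested set with probability $\theta f'$.
\begin{itemize}
\item A primary claim means $g=0$ and $f'=1$. It fails only against a primary claim, which has probability $p(1-\theta)$.
\item A spare claim means $g=0$, $f'=0$ and $g'=1$. It fails exactly when $f=1$, so it succeeds with probability $q$.
\item A contested claim means $g=1$ and $g'=1$. If $j$ is in the light bidder's contested set, the claim succeeds with probability $1-\lambda$. If not, it succeeds with probability $q(1-\xi)$.
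\end{itemize}
Weighting these three regimes by $\frac16,\frac13,\frac13$ gives the stated values of $c$, $e$ and $k(y)$.

\medskip\noindent\emph{The inequalities.}
For the light bidder they are immediate, since $k\le\mu$. For the heavy bidder, $c\ge2/3$ and $e\ge1/2$. Next, $p\le1-\kappa$ gives
\[
\kappa(1+p)\le\kappa(2-\kappa)\le\tfrac{119}{144}<\tfrac56.
\]
Also $q(1-\xi)=\min\{q,p+\frac1{14}\}\le\frac{15}{28}$ and $1-\lambda\le\frac12$. Therefore $3k(y)<\frac56+\frac{15}{28}<\frac{10}7=3\mu$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:accounting}]
In this proof, $e=\frac16+\frac13(2p+q\xi)=\max\{\mu,\frac16+\frac23p\}$ refers to the light bidder. Then $q(1-\xi)=p+3(\frac12-e)$. Using \eqref{eq:k}, $\theta q=\kappa$ and $1-q^2=p(1+q)$, we can write
\begin{align*}
pV_{\mathrm{light}}&=p-\frac{5p\kappa}6+\frac{p\kappa(2p+q\lambda)}3+\frac{p\kappa t}6,\\
qV_{\mathrm{heavy}}&=\frac{q-(q-\kappa)p(1+q)-p\kappa t}6+\frac{5q^2}6-\frac{pq(q-\kappa)}3\\
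&\qquad+\frac{pq}3\bigl[\kappa(1+p)+(1-\kappa)p+\kappa(1-\lambda)\bigr]+pq(1-\kappa)\Bigl(\frac12-e\Bigr).
\end{align*}
In the sum, the terms in $t$ and $\lambda$ cancel. Set the last term aside. The remaining terms without $\kappa$ add up to
\[
p+\frac q6-\frac{pq(1+q)}6+\frac{5q^2}6-\frac{pq^2}3+\frac{p^2q}3=1-pq\Bigl(\frac32-\frac{5p}6\Bigr),
\]
and the remaining coefficient of $\kappa$ is
\[
-\frac{5p}6+\frac{2p^2}3+\frac{p(1+q)}6+\frac{pq}3+\frac{2pq}3=\frac{pq}2.
\]
Adding the last term back gives the equality in \eqref{eq:accounting}.

We must now show that $\ell(p)=pq\,[1-\frac56p+(1-\kappa)e]$ is at most $5/24=0.2083\ldots$ on $[0,\frac12]$. There are three ranges. In the last two we use the following fact. If $0<\beta<2\alpha$, then $p(1-p)(\alpha-\beta p)$ is concave on $[0,\frac12]$, and so it lies below its tangents there.

If $\frac{13}{28}\le p\le\frac12$, then $\kappa=q$ and $e=\frac16+\frac23p$. So $\ell(p)=pq(1-\frac23pq)$. This increases in $pq$ on $[0,\frac14]$, and it equals $5/24$ at $pq=\frac14$.

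If $\frac5{12}\le p\le\frac{13}{28}$, then $\kappa=q$ and $e=\frac{10}{21}$. So $\ell(p)=p(1-p)(1-\frac5{14}p)$. At $p=0.45$, this cubic has value below $0.2078$ and slope of absolute value below $0.005$. The whole range is within $0.04$ of that point, so $\ell(p)<0.2080$.

If $0\le p\le\frac5{12}$, then $\kappa=\frac7{12}$ and $e=\frac{10}{21}$. So $\ell(p)=p(1-p)(\frac{151}{126}-\frac56p)$. At $p=0.387$, this cubic has value below $0.2078$ and slope of absolute value below $0.0005$. The whole range is within $0.4$ of that point, so again $\ell(p)<0.2080$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:cost}]
The six columns contain $|X|$ elements in total, and the six rows contain $36-|X|$. Hence $\sum_Y\sigma(Y)=0$.

A line $Y$ misses $(n(Y)-\sigma(Y))/2$ matchings, so $\pi(Y)=3-(n(Y)-\sigma(Y))/2$. The rank terms of the two valuations therefore add up to
\begin{equation}\label{eq:rankpart}
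\frac1{18}\sum_Y\bigl[7\pi(Y)+3\psi(Y)\bigr]=14-\frac7{36}\sum_Yn(Y)+\frac16\sum_Y\psi(Y).
\end{equation}

Now consider the coverage term of bidder 1. Let $\sigma_a$ be the value of $\sigma$ for row $a$. Bidder 2 holds the fraction $\frac12+\frac{\sigma_a}6$ of that row. Since $\sigma_a\sigma_{\bar a}\ge-(\sigma_a^2+\sigma_{\bar a}^2)/2$,
\[
1-\varphi(X)=\frac16\sum_{a\in\Omega}\Bigl(\frac12+\frac{\sigma_a}6\Bigr)\Bigl(\frac12+\frac{\sigma_{\bar a}}6\Bigr)\ \ge\ \frac14+\frac1{36}\sum_a\sigma_a-\frac1{216}\sum_a\sigma_a^2.
\]
So $12\varphi(X)\le9-\frac13\sum_a\sigma_a+\frac1{18}\sum_a\sigma_a^2$. The coverage term of bidder 2 obeys the same bound with columns in place of rows. The two coverage terms thus add up to at most $18+\frac1{18}\sum_Y\sigma(Y)^2$. Adding \eqref{eq:rankpart} proves the lemma.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:eighteen}]
Rows $a$ and $\bar a$ form a \emph{row pair}, and columns $b$ and $\bar b$ form a \emph{column pair}. Call a pair \emph{perfect} if both of its lines are stars. A perfect row pair $N=\{a,\bar a\}$ has two consequences.
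\begin{enumerate}
\item[(i)] For every $b$, the imbalances of columns $b$ and $\bar b$ have entries at $N$ that sum to zero. The reason is that each of the two rows contains exactly one of $b$ and $\bar b$.
\item[(ii)] For some $b$, these entries are $-1$ and $1$. Indeed, the two stars share an edge $b$, so column $b$ contains neither $a$ nor $\bar a$.
\end{enumerate}
The same holds with rows and columns interchanged. By Table~\ref{tab:cost}, a line that is not a star costs at least $3$, and at least $5$ unless it is constant. Let $R$ and $C$ be the numbers of perfect row pairs and perfect column pairs. By symmetry, assume that $R\ge C$.

\medskip\noindent\emph{Case 1: $R=C=0$.}
Each of the six pairs costs at least $3$.

\medskip\noindent\emph{Case 2: $R\ge1$ and $C=0$.}
If a column is constant, then by (i) its partner has a nonzero imbalance, and the pair costs at least $6$. So every column pair costs at least $5$. By (ii), one of them contains no star and costs at least $6$. The columns therefore cost at least $16$. If $R\le2$, some row adds at least $3$.

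If $R=3$, then (i) shows that the two columns of each pair have imbalances $d$ and $-d$. If $d\ne0$, neither column is a star. If $d=0$, one of them is a triangle, because the pair is not perfect. Either way, each of the three column pairs costs at least $6$.

\medskip\noindent\emph{Case 3: $R\ge C\ge1$.}
By (ii), there are a column pair and a row pair in each of which the two imbalances have entries $-1$ and $1$ at some matching. None of these four lines is a star.

At most two of the four are constant. To see this, suppose that both columns are constant. Then one of them is held entirely by bidder 1 and the other entirely by bidder 2, so no row is constant. The same argument applies if both rows are constant.

The four lines thus cost at least $3+3+5+5=16$. If a fifth line is not a star, the total is at least $19$. Otherwise $R=C=2$. Then (ii), applied to each of the two perfect row pairs, must refer to the only imperfect column pair. So both of its columns have $n\ge2$, and likewise both rows of the imperfect row pair. A line with $n\ge2$ costs at least $6$ unless it is constant. The total is at least $3+3+6+6=18$.
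\end{proof}

\end{document}
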